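# The Query Complexity of Abstraction Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abstraction refinement removes false alarms by enriching an abstract domain with predicates from a fixed language. For every such language we determine, up to a quasi-polynomial, how many solver queries the best refinement strategy needs. The answer is governed by the *ladder index* $k$ of the language, the length of the longest counter that its predicates can observe. For invariance properties, $k$ queries are necessary and $d\cdot k^{O(\log k)}$ are sufficient, where the Littlestone dimension $d$ is at most the number of bits describing a predicate. A bound independent of the system therefore exists exactly for the languages that are stable in the sense of model theory. The upper bound extends to ACTL and holds on infinite state spaces. It cannot be made polynomial, since some languages need $k^{\Omega(\log k/\log\log k)}$ queries. The strategy rests on a new proof rule: a list of candidate proofs, all of which may be wrong, establishes a property as soon as no transition refutes more than a small fraction of the list.

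## 1 Introduction

An abstraction that proves a property is often small and yet hard to find. Counterexample-guided abstraction refinement (CEGAR) [9] searches for one among partitions, and abstract interpretation repair [6] searches among general abstract domains [10]. Baldan, Bruni, Ranzato and Rigo [2] brought the second technique to temporal logic by compiling formulae into programs of a Kleene algebra called MOKA. They leave open how to repair a domain optimally when repairs must come from a representable class. They also ask for a complexity analysis, observing that the cost varies greatly with the domains.

The same questions are open for invariant inference. Some languages of invariants admit linearly many queries [14], while others require exponentially many [11]. To our knowledge, no criterion was known that tells the two situations apart (§ 7 discusses earlier work).

**Contribution.** We give such a criterion. Fix a language $\mathcal H$ of predicates. A refinement procedure learns about the transition relation by asking a solver for counterexamples, and it must succeed whenever some abstraction built from $\mathcal H$ proves the property. Let $Q(\mathcal H)$ be the optimal worst-case number of queries for properties $\mathsf{AG}\,p$. We introduce a parameter $\lambda$, the *drift* of $\mathcal H$, and prove

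$$k\le\lambda\le Q(\mathcal H)\le O(d\,\lambda\log\lambda)\qquad\text{and}\qquad\lambda\le k^{(3+o(1))\log k}.$$

The first chain gives a strategy that is optimal within a factor $O(d\log\lambda)$ for every language. The second inequality, our main technical result, reduces the drift to the ladder index. Together with the recent bound $d\le k^{O(1)}$ [28], these give

$$k\le Q(\mathcal H)\le k^{O(\log k)}.$$

We keep $d$ explicit below, so none of our proofs depends on [28].

**Methodology (and a toy example).** Consider a counter with states $0,\dots,N$ that starts at $0$ and must never reach $N$. Every state has a self-loop, and all increments $i\to i+1$ are present except one. Some predicate $x<c$ is then an inductive invariant, and it takes only $\log N$ bits to write down. Still, a solver can reveal the existing increments one at a time, each refuting a single candidate. Every strategy needs $N$ queries.

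To converge faster, one would like to ask only for transitions that refute *many* candidates. The difficulty is what to conclude when there are none. In the counter with no missing increment, each transition refutes at most a fraction $1/N$ of the candidates, and the system is unsafe. We prove that this can happen only if the language contains a long counter. In all other languages, the absence of such a transition is itself a proof.

In summary, we provide:

- a lower bound on all refinement strategies, for every predicate language;
- a proof rule for ACTL based on voting, and a nearly optimal strategy derived from it;
- a quasi-polynomial bound on the drift in terms of the ladder index, whose exponent is tight up to a factor $O(\log\log k)$.

**Synopsis.** § 2 fixes notation. § 3 defines the refinement problem. § 4 introduces the drift and relates it to ladders. § 5 presents the proof rule and the strategy. § 6 shows how far the bounds can be improved. § 7 reviews related work and § 8 concludes. All proofs are in the appendices.

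## 2 Background

Logarithms are in base 2. The state space $\Sigma$ is any set, finite or infinite.

### 2.1 Abstract Interpretation

We identify an *abstract domain* with the family $A\subseteq\mathcal P(\Sigma)$ of the concretizations of its elements, which is closed under arbitrary intersections. The least element of $A$ containing $X$ is written $\rho_A(X)$. The *height* of $A$ is the largest number of strict inclusions in a chain of $A$.

### 2.2 Transition Systems and Logics

A *transition system* $T$ consists of initial states $I\subseteq\Sigma$, a set $[\![p]\!]\subseteq\Sigma$ for each atomic proposition $p$, and a transition relation $\to$. As in [2], the relation is total: every state has a successor. We write $\mathrm{pre}(X)$ for the set of states with a successor in $X$. A pair $(\sigma,\sigma')$ *leaves* $X$ if $\sigma\in X$ and $\sigma'\notin X$.

**ACTL.** We use the logic of [2], with its standard semantics:

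$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathsf{AX}\,\varphi\mid\mathsf{AG}\,\varphi\mid\varphi\ \mathsf{AU}\ \varphi .$$

Here $\mathsf{AF}\,\varphi$ abbreviates $\mathsf{tt}\ \mathsf{AU}\ \varphi$. We write $|\varphi|$ for the size of the syntax tree and $u(\varphi)$ for the nesting depth of $\mathsf{AU}$. By $T\models\varphi$ we mean that all initial states satisfy $\varphi$.

A domain $A$ over-approximates the counterexamples to $\varphi$ by a set $C(\varphi)$. For a literal, this is the set of states violating it. The other cases are:

$$\begin{aligned}
C(\varphi_1\wedge\varphi_2)&=C(\varphi_1)\cup C(\varphi_2), & C(\varphi_1\vee\varphi_2)&=C(\varphi_1)\cap C(\varphi_2),\\
C(\mathsf{AX}\,\varphi)&=\rho_A(\mathrm{pre}(C(\varphi))), & C(\mathsf{AG}\,\varphi)&=\mathrm{lfp}\,Z.\ \rho_A(C(\varphi)\cup\mathrm{pre}(Z)),
\end{aligned}$$

$$C(\varphi_1\ \mathsf{AU}\ \varphi_2)=\mathrm{gfp}\,Z.\ \rho_A\big(C(\varphi_2)\cap(C(\varphi_1)\cup\mathrm{pre}(Z))\big).$$

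The domain $A$ *proves* $\varphi$ if $C(\varphi)\cap I=\varnothing$.

### 2.3 Ladders and Trees

A *language* is a nonempty family $\mathcal H\subseteq\mathcal P(\Sigma)$, whose members are called *predicates*.

**Definition 2.1 (Ladder index).** A *ladder* of length $t$ consists of states $x_0,\dots,x_t$ and predicates $h_1,\dots,h_t\in\mathcal H$ such that $x_i\in h_j$ iff $i<j$. The *ladder index* $k=k(\mathcal H)$ is the supremum of the lengths of ladders. The language is *stable* if $k$ is finite.

Ladders are also known as half-graphs, and $k$ as the threshold dimension. In asymptotic bounds we assume $k\ge2$.

Take a complete binary tree whose inner nodes are labelled by states. A predicate selects a branch by turning right exactly at the states it contains. The *Littlestone dimension* $d=d(\mathcal H)$ is the largest depth of a tree in which every branch is selected by some predicate. We use three standard facts:

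- $d\le\log|\mathcal H|$;
- $d$ is finite iff $k$ is finite [19, 25];
- a deterministic online algorithm predicts the membership of any sequence of states in an unknown $h\in\mathcal H$ with at most $d$ mistakes [21].

Complementing all predicates changes neither $k$ nor $d$. We also need the following result.

**Theorem 2.2 (Hanneke, Livni and Moran [18]).** *Let $\mathcal C$ be a class of $\{0,1\}$-valued functions of Littlestone dimension at most $D$, where $D\ge1$, and let $0<\varepsilon<1/2$. There is an online learner whose hypothesis in each round is the average of a finite list of functions in $\mathcal C$, with the following guarantee. On any sequence of examples labelled by one function in $\mathcal C$, its prediction differs from the label by more than $\varepsilon$ in at most $O(\frac D\varepsilon\log\frac1\varepsilon)$ rounds.*

**Example 2.3 (Repairs by implications).** Let $A$ have height $n$. Put $\mathcal H_0=\{\varnothing\}$ and $\mathcal H_{c+1}=\{a\setminus h\mid a\in A,\ h\in\mathcal H_c\}$. The complements of the predicates in $\mathcal H_2$ are the implications $a\to b$ between elements of $A$, the kind of repair used for the control flow example of [2].

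If $A$ is the domain of affine equalities [20], the least abstract domain containing all these implications is the whole of $\mathcal P(\Sigma)$. Nevertheless, for every $A$ we have $k(\mathcal H_c)<(n+1)^c$ and $d(\mathcal H_c)=O(cn\log 2c)$ (Appendix A). ◀

## 3 The Refinement Problem

A successful abstract analysis leaves behind a few predicates for each temporal operator. We take these predicates as our notion of proof.

**Definition 3.1 (Annotation).** Fix $\varphi$ and $r\ge1$. An *annotation* chooses from $\mathcal H$:

- a predicate $X_\psi$ for each occurrence of a subformula $\psi=\mathsf{AX}\,\psi_1$ or $\psi=\mathsf{AG}\,\psi_1$;
- predicates $Y^1_\psi,\dots,Y^r_\psi$ for each occurrence of a subformula $\psi=\psi_1\ \mathsf{AU}\ \psi_2$.

In the second case we set $Y^0_\psi=\varnothing$ and $X_\psi=Y^r_\psi$. For a literal we set $X_\psi=[\![\psi]\!]$, and for $\wedge$ and $\vee$ we take intersections and unions.

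A pair $(\sigma,\sigma')$ *refutes* the annotation if it violates one of these conditions:

1. $\sigma\in I$ implies $\sigma\in X_\varphi$.
2. For $\psi=\mathsf{AX}\,\psi_1$: $\sigma\in X_\psi$ implies $\sigma'\in X_{\psi_1}$.
3. For $\psi=\mathsf{AG}\,\psi_1$: $\sigma\in X_\psi$ implies $\sigma\in X_{\psi_1}$ and $\sigma'\in X_\psi$.
4. For $\psi=\psi_1\ \mathsf{AU}\ \psi_2$ and $1\le j\le r$: $\sigma\in Y^j_\psi\setminus X_{\psi_2}$ implies $\sigma\in X_{\psi_1}$ and $\sigma'\in Y^{j-1}_\psi$.

The formula is *provable* in $T$ if some annotation is refuted by no transition of $T$.

By totality, $\mathsf{AG}\,p$ is provable iff $\mathcal H$ contains an inductive invariant $h$ with $I\subseteq h\subseteq[\![p]\!]$. More generally, provability covers all the domains that can be built from the language.

**Lemma 3.2 (Domains yield annotations).** *Let $\mathcal H$ be stable and $r\ge k+1$. Then $\varphi$ is provable in $T$ in both of the following cases.*

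1. *Some domain $A$ proves $\varphi$, and $\mathcal H$ contains the complements of the elements of $A$.*
2. *$\Sigma$ is finite, the MOKA abstract interpreter of [2] proves $\varphi$ over a state abstraction $A$, and $\mathcal H$ contains the Boolean algebra generated by $A$ and the atomic propositions.*

**Definition 3.3 (Refinement procedure).** A *procedure* knows $\mathcal H$, $\varphi$, $r$, $I$ and the atomic propositions, but not the transition relation. A *query* is a relation $R\subseteq\Sigma\times\Sigma$. The solver answers "yes" if ${\to}\subseteq R$, and otherwise returns an arbitrary transition outside $R$.

The procedure may accept only if $T\models\varphi$, and it must accept if $\varphi$ is provable in $T$. Its *cost* is the worst-case number of queries on systems in which $\varphi$ is provable. We let $Q(\mathcal H)$ be the least $q\le\infty$ such that, for all $I$ and $[\![p]\!]$, some procedure for $\mathsf{AG}\,p$ has cost at most $q$.

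A query is one SAT or SMT call containing one copy of the transition relation. Inductiveness checks [15] and Hoare queries [11] are special cases. Best abstract transformers, and hence the local completeness obligations of [2], can be computed by sequences of such queries on domains of finite height [23]. The model does not charge for computation between queries. Running time is addressed in Corollary 5.4.

## 4 Drift and Ladders

The drift measures how gradually a set of candidate invariants can be lost along a path.

**Definition 4.1 (Drift).** A *descent* consists of states $x_0,\dots,x_L$ and a finitely supported random predicate $h\in\mathcal H$ that always contains $x_0$ and never contains $x_L$. Its *leak* is

$$\max_{1\le i\le L}\ \Pr[(x_{i-1},x_i)\text{ leaves }h].$$

The *drift* $\lambda=\lambda(\mathcal H)$ is the supremum of $1/\text{leak}$ over all descents.

Suppose $\lambda$ is finite. Conditioning on the event that $(x_0,x_L)$ leaves $h$ shows that every sequence of states and every finitely supported random predicate satisfy

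$$\Pr[(x_0,x_L)\text{ leaves }h]\ \le\ \lambda\cdot\max_i\Pr[(x_{i-1},x_i)\text{ leaves }h].\tag{1}$$

A ladder of length $t$, with the uniform distribution, is a descent with leak $1/t$. Hence $\lambda\ge k$. The argument of the toy example applies to any descent.

**Theorem 4.2 (Lower bound).** *Every language satisfies $Q(\mathcal H)\ge\lambda$. Randomized procedures with error probability at most $1/3$ need at least $\lambda/3$ queries. If a query may ask for $b$ transitions satisfying an arbitrary joint condition, as in bounded unrolling, both bounds hold after division by $b$.*

A descent can look very different from a ladder, because its path may leave and re-enter each predicate any number of times. Repeatedly splitting the distribution at the point where half of it is lost gives only $\lambda\le2^{O(d)}$. The following bound is much stronger.

**Theorem 4.3 (Large drift forces a long ladder).** *Every stable language satisfies*

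$$\lambda\le k^{(3+o(1))\log k}.$$

The proof (Appendix B) doubles the length of a ladder at the price of a polynomial factor in the leak. Two ladders can be concatenated if the predicates of the first are false on the states of the second, and the predicates of the second are true on the states of the first. We draw ladders from three places:

- near the start of the path, where almost all predicates are true;
- near its end, where almost all are false;
- from *quiet* intervals, during which almost all are constant.

Quiet intervals exist because stability bounds the length of the path, and a short path cannot move its predicates at too many different speeds. A counting argument then shows that ladders from two of the three places fit together.

## 5 Refinement as Voting

Inequality (1) allows a collection of wrong proofs to replace a correct one. Let

$$W=(\lambda+1)\,|\varphi|\,r^{u(\varphi)}.$$

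**Theorem 5.1 (Voting rule).** *Let $\mathcal H$ be stable and $\varepsilon<1/(W+1)$. Suppose there is a finitely supported random annotation that each transition of $T$ refutes with probability at most $\varepsilon$. Then $T\models\varphi$.*

*Moreover, $\varphi$ holds in the existential abstraction of $T$ over the finite partition generated by $I$, the atomic propositions of $\varphi$, and the predicates occurring in the support.*

The tolerance $\varepsilon$ depends neither on the number of states nor on the length of the paths of $T$.

**The strategy.** Fix $\varepsilon=1/(W+3)$ and repeat the following steps.

1. Choose a finite list of annotations.
2. Ask the solver for a transition that refutes more than a fraction $\varepsilon$ of the list.
3. If there is none, accept. Otherwise use the transition to choose the next list.

For finite $\mathcal H$, the list can consist of all annotations not yet refuted. Each round then removes a fraction $\varepsilon$ of them, so $1+\varepsilon^{-1}r|\varphi|\ln|\mathcal H|$ rounds suffice. In general the list is chosen by the learner of Theorem 2.2.

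**Theorem 5.2 (Upper bound).** *For every stable language and every ACTL formula there is a procedure of cost*

$$O\big(d\,M\log(2M)\cdot W\log W\big),\qquad M=r|\varphi|.$$

*When it accepts, it outputs a finite predicate abstraction in which $\varphi$ holds. For $r=k+1$ its cost is $\tilde O(|\varphi|^2)\cdot d\cdot k^{O(u(\varphi)+\log k)}$.*

Thus the strategy competes at once with all the domains of Lemma 3.2, partitioning or not. Combining the three bounds gives the announced characterization.

**Corollary 5.3 (Complexity of refinement).** *$Q(\mathcal H)$ is finite iff $\mathcal H$ is stable. In that case*

$$k\le\lambda\le Q(\mathcal H)\le O(d\,\lambda\log\lambda)\le d\cdot k^{O(\log k)},$$

*and the upper bound can be attained by inductiveness checks alone.*

For Boolean systems, a SAT solver can also do the work between queries.

**Corollary 5.4 (Running time).** *Let $\Sigma=\{0,1\}^n$. Suppose that $T$ is given by circuits, that $\mathcal H=\{h_z\mid z\in\{0,1\}^m\}$ is given by a circuit for "$\sigma\in h_z$", and that $k$ is a known bound on the ladder index. Let $r=k+1$. There is a randomized algorithm with a SAT oracle that runs in time polynomial in the input size and in $k^{u(\varphi)+\log k}$. It never accepts if $T\not\models\varphi$, and it accepts with probability at least $2/3$ if $\varphi$ is provable.*

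For comparison, inferring a CNF invariant of polynomial size is $\Sigma_2^P$-complete [11].

**Example 5.5 (Repairs by implications, continued).** For the language $\mathcal H_c$ of Example 2.3, Corollary 5.3 gives $Q(\mathcal H_c)\le n^{O(c^2\log n)}$. In particular, suppose that a system over $\mathbb Q^n$ has a safe inductive invariant that is an implication between two systems of affine equations. Then $n^{O(\log n)}$ queries prove it safe, whatever its transition relation and however large the coefficients. For the language of inequalities $x<c$ in a single variable, no finite bound exists. ◀

## 6 Limits of the Bounds

One might expect the cost to be polynomial in $k$ and $d$. It is not.

**Theorem 6.1 (A quasi-polynomial is necessary).** *For every large $k$ there is a finite language with ladder index at most $k$ and Littlestone dimension at most $\log^2k$ such that*

$$Q(\mathcal H)\ge\lambda(\mathcal H)\ge k^{\Omega(\log k/\log\log k)}.$$

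The construction (Appendix D) is a path from $1^n$ to $0^n$ in the Boolean cube, and the predicates are the variables. Before the path changes a group of variables, it scrambles all earlier groups. This prevents ladders in different groups from being concatenated.

The second logic treated in [2] is the universal single-variable $\mu$-calculus. There a recursion may pass through both sides of a disjunction, and the cost becomes exponential. For a formula $\nu x.\psi$ with $\psi$ free of fixpoints, *provable* means that some $h\in\mathcal H$ satisfies $I\subseteq h\subseteq[\![\psi]\!]_{x\mapsto h}$.

**Proposition 6.2 (Beyond ACTL).** *Let $\theta=\nu x.\ \mathit{ok}\wedge\big(\Box(\neg l\vee x)\vee\Box(l\vee x)\big)$. For every $n$ there is an instance with $k\le n+1$ and $d\le n$ on which every procedure for $\theta$ has cost at least $2^n$.*

## 7 Related Work

Complete shells [17] and their local variants [6] identify the most abstract refinement that removes a given imprecision. They do not bound the cost of a whole sequence of repairs. Relative completeness [3] and the convergence criteria of [22] guarantee termination. Terauchi [26] bounds the number of CEGAR iterations in terms of proof size, under assumptions on the refinements returned.

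The closest work is by Feldman, Immerman, Sagiv and Shoham [11]. They introduced the black-box study of invariant inference and proved an exponential lower bound for CNF invariants of polynomial size. Our query model extends theirs, and our bounds apply to every language. They also separate Hoare queries from inductiveness checks exponentially on a particular class of systems. By Corollary 5.3, the gap is at most $O(d\log\lambda)$ when the class consists of all systems with an invariant in $\mathcal H$.

The polynomial bounds of [12, 13] assume a reachability condition on the system, called the fence condition. Houdini [14] relies on a domain of small height. Our upper bounds make neither assumption.

Several tools come from learning theory. Theorem 4.2 adapts Angluin's approximate fingerprints [1]. Voting goes back to the halving algorithm [21], and sampling the voters with an NP oracle goes back to [7]. Lemma A.1 is a version of a closure bound in [16], proved by the encoding of [5]. Chase and Freitag [8] relate query learning to model theory, and [18] characterizes learning with equivalence queries.

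In those settings a counterexample carries a label, and $N$ thresholds are learned with about $\log N$ queries. A transition carries no label. This is why the ladder index, and not its logarithm, controls refinement. To our knowledge, the voting rule and Theorems 4.3 and 6.1 are new.

## 8 Conclusion and future work

The worst-case cost of abstraction refinement is determined, up to a quasi-polynomial, by the longest counter that the predicate language can observe. One strategy is nearly optimal for invariance properties in all languages, and it extends to ACTL on arbitrary state spaces.

**Future Work.** A factor $\log\log k$ separates the exponents in Theorems 4.3 and 6.1. We have not shown that the factor $r^{u(\varphi)}$ is necessary. By Proposition 6.2, the universal $\mu$-calculus needs a different parameter, which remains to be identified.

## A Proofs for Sections 2 and 3

**Lemma A.1 (Tuples of predicates).** *Let $1\le d<\infty$. Suppose that each $g\in\mathcal H^M$ defines a relation $V_g\subseteq\Sigma\times\Sigma$. Suppose also that whether $(\sigma,\sigma')\in V_g$ depends only on the pair and on the truth values of the components of $g$ at $\sigma$ and $\sigma'$. Then the class of all $V_g$ has Littlestone dimension $O(dM\log2M)$.*

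*Proof.* Take a tree of depth $D\ge d$ in which every branch is selected, and choose a tuple $g$ for each branch. For each component of $g$, run Littlestone's algorithm on the $2D$ states along the branch, and record the at most $d$ positions where it errs.

These $M$ records determine the branch. Starting at the root, they let us recover all truth values at the current pair, and hence the next node. Therefore

$$2^D\le\Big(\sum_{i\le d}\tbinom{2D}{i}\Big)^M\le(6D/d)^{dM},$$

which gives $D/d=O(M\log2M)$. ∎

**Proof of the bounds in Example 2.3.** Let $x_0,\dots,x_t$ and $a_1\setminus h_1,\dots,a_t\setminus h_t$ form a ladder of $\mathcal H_{c+1}$. Put $b_j=\rho_A(\{x_0,\dots,x_{j-1}\})$ for $1\le j\le t+1$. The sets $b_j$ form a chain with at most $n+1$ distinct values, and $b_j\subseteq a_j$ for $j\le t$.

Suppose $b_v=\dots=b_w$. Then $a_v,\dots,a_{w-1}$ all contain $x_0,\dots,x_{w-1}$. So $x_{v-1},\dots,x_{w-1}$ and the complements of $h_v,\dots,h_{w-1}$ form a ladder, whence $w-v\le k(\mathcal H_c)$. Thus $t+1\le(n+1)(k(\mathcal H_c)+1)$. As $k(\mathcal H_0)=0$, the first bound follows.

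Predicting with the closure of the positive examples seen so far makes at most $n$ mistakes on $A$. Hence $d(A)\le n$, and Lemma A.1 gives the second bound. ∎

**Proof of Lemma 3.2.** A strict chain $\varnothing=Y^0\subsetneq\dots\subsetneq Y^t$ with $Y^1,\dots,Y^t\in\mathcal H$ gives a ladder of length $t-1$, by choosing $x_i\in Y^{i+1}\setminus Y^i$. Hence $t\le k+1$.

(1) Let $X_\psi=\Sigma\setminus C(\psi)$. For an until formula, let $Y^j_\psi$ be the complement of the $j$-th iterate, starting from $\Sigma$, of the operator defining $C(\psi)$. By the remark above, the iteration reaches its fixpoint within $r$ steps. Conditions 2–4 of Definition 3.1 hold on all transitions because $Z\subseteq\rho_A(Z)$. Condition 1 holds because $A$ proves $\varphi$.

(2) Call two states equivalent if their singletons have the same abstraction. Let $T'$ have the transition $(\sigma,\sigma')$ whenever $T$ has a transition between states equivalent to $\sigma$ and $\sigma'$ respectively.

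The abstract semantics of [2] depends on the transition relation only through the best correct approximation of its command $\mathsf{next}$, which is the same for $T$ and $T'$. By its soundness [2, § 5], $T'\models\varphi$. Annotate each subformula by its semantics in $T'$, and let $Y^j_\psi$ be the least fixpoint approximants of the untils in $T'$. These sets lie in the stated Boolean algebra, so the approximants converge within $r$ steps. No transition of $T'$ refutes this annotation, and hence none of $T$ does. ∎

## B Proofs for Section 4

**Proof of Theorem 4.2.** Take a descent with leak $\varepsilon$. Let $I=\{x_0\}$ and $[\![p]\!]=\Sigma\setminus\{x_L\}$. Let $T_0$ have all self-loops and the transitions $x_{i-1}\to x_i$. It violates $\mathsf{AG}\,p$. For $h$ in the support, obtain $T_h$ by deleting the transitions that leave $h$. Then $h$ proves $\mathsf{AG}\,p$ in $T_h$.

Fix a solver for $T_0$, and let the solver for $T_h$ give the same answer whenever that answer is correct for $T_h$. An answer "yes" always remains correct. A returned transition remains correct unless it leaves $h$. So for any fixed coin tosses, the runs on $T_0$ and $T_h$ agree through the first $q$ queries, except with probability at most $q\varepsilon$ over $h$.

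A deterministic procedure accepts every $T_h$ and does not accept $T_0$, so $q\varepsilon\ge1$. For a randomized procedure the acceptance probabilities differ by at least $1/3$, so $q\varepsilon\ge1/3$. If an answer contains up to $b$ transitions, the same argument applies with $qb\varepsilon$ in place of $q\varepsilon$. ∎

The rest of this appendix proves Theorem 4.3.

**Setting.** Let $\Omega$ be a finite set, and let $L,s\ge1$ be integers. Let $S_0,\dots,S_L\subseteq\Omega$ satisfy $|S_{i-1}\setminus S_i|\le s$ for all $i$. No bound on $|S_i\setminus S_{i-1}|$ is assumed. Put $\Lambda=\lfloor\log L\rfloor+2$.

An element is *in* at time $i$ if it belongs to $S_i$, and *out* otherwise. A *$t$-ladder* consists of times $i_1,\dots,i_t$, in any order, and elements $h_1,\dots,h_t$ such that $h_b\in S_{i_a}$ iff $a\le b$.

An integer $f$ *forces* $t$ if, for all $i<j$ and all $D\subseteq S_i\setminus S_j$ with $|D|\ge f$, there is a $t$-ladder with elements in $D$ and times in $[i,j]$. Clearly $s$ forces $1$.

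**Lemma B.1 (Quiet intervals).** *Assume $S_0=\Omega$ and $S_L=\varnothing$. Let $c\ge s$ be an integer, let $w$ be a positive multiple of $c$, and suppose $|\Omega|\ge\Lambda w$. Then there is a set $U\subseteq\Omega$ of size $w$, partitioned into blocks of size $c$, such that each block $B$ has an interval $[i,j]$ with*

$$B\subseteq S_i\setminus S_j\qquad\text{and}\qquad|(S_i\triangle S_a)\cap U|\le20c\ \text{ for all }a\in[i,j].$$

*Proof.* For $G\subseteq\Omega$, call $[i,j]$ a *$G$-drop* if $|(S_i\setminus S_j)\cap G|\ge c$. Let $\ell(G)$ be the largest number of $G$-drops that overlap at most in endpoints. Then $\ell(\Omega)\le L$, and $\ell(G)\ge1$ whenever $|G|\ge c$.

Start with $G=\Omega$. As long as deleting at most $w$ elements reduces $\ell(G)$ to at most half its value, delete them. After $\Lambda-1$ deletions we would have $\ell(G)<1$ and $|G|\ge w\ge c$, which is impossible. So the process stops at a set $G$ with

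$$\ell(G\setminus V)>\ell(G)/2\qquad\text{whenever }|V|\le w.\tag{2}$$

Next we claim that all times $0=a_0\le\dots\le a_n=L$ satisfy

$$\sum_{q=1}^n|(S_{a_{q-1}}\triangle S_{a_q})\cap G|\le4c\,(\ell(G)+n).\tag{3}$$

Cut each $[a_{q-1},a_q]$ from left to right, ending a piece as soon as it becomes a $G$-drop. Each interval leaves at most one final piece that is not a drop, so there are at most $\ell(G)+n$ pieces. Each piece $[i,j]$ has $|(S_i\setminus S_j)\cap G|<c+s\le2c$. By the triangle inequality for set differences,

$$\sum_q|(S_{a_{q-1}}\setminus S_{a_q})\cap G|\le2c\,(\ell(G)+n).$$

The sum of the opposite differences is smaller by exactly $|G|$, because $S_0=\Omega$ and $S_L=\varnothing$. This proves (3).

We now choose the blocks inside $G$, one at a time. Let $V$ be the union of those already chosen, with $|V|<w$. Take $m=\ell(G\setminus V)\ge1$ non-overlapping $(G\setminus V)$-drops.

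Suppose each such drop $[i,j]$ contained a time $a$ with $|(S_i\triangle S_a)\cap G|>20c$. Apply (3) to these times $i$ and $a$, together with $0$ and $L$, so that $n=2m+1\le3m$. The left side exceeds $20cm$. By (2), the right side is at most $4c(2m+3m)=20cm$, a contradiction.

So some drop $[i,j]$ contains no such time. Take $c$ elements of $(S_i\setminus S_j)\cap(G\setminus V)$ as the next block. ∎

**Lemma B.2 (Early and late ladders).** *Assume $S_0=\Omega$ and $S_L=\varnothing$. Let $f\ge s$ force $t$, and let $U\subseteq\Omega$ have size $w$, a positive multiple of $32f$. There are sets $E,F\subseteq U$, each of size $w/4$, with these properties.*

1. *Every $Z\subseteq E$ with $|Z|\ge w/32$ contains the elements of a $t$-ladder such that all but at most $9ft$ elements of $U\setminus E$ are in at all its times.*
2. *Every $Z\subseteq F$ with $|Z|\ge w/32$ contains the elements of a $t$-ladder such that all but at most $9ft$ elements of $U\setminus F$ are out at all its times.*

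*Proof.* Build $E$ from $w/(32f)$ batches of $8f$ elements. Let $V$ be the part of $U$ not yet used, so $|V|\ge3w/4\ge8f$. Let $j$ be the first time with $|V\setminus S_j|\ge8f$, and take the next batch from $V\setminus S_j$. The batch lies in $S_0\setminus S_j$. Moreover $|V\setminus S_a|<8f+s\le9f$ for every $a\le j$.

A set $Z\subseteq E$ of size at least $w/32$ has at least $f$ elements in some batch. These give a $t$-ladder with times in the interval $[0,j]$ of that batch. Since $U\setminus E\subseteq V$, at most $9f$ elements of $U\setminus E$ are out at each of its $t$ times.

For $F$, start again from $U$. Let $i$ be the last time with $|V\cap S_i|\ge8f$, and take the batch from $V\cap S_i\subseteq S_i\setminus S_L$. Then $|V\cap S_a|<9f$ for every $a\ge i$, and the same argument applies on $[i,L]$. ∎

Call ladders *disjoint* if their sets of elements are disjoint.

**Lemma B.3 (Concatenation).** *For $i=1,2$, let $\mathcal L_i$ be a family of disjoint $t$-ladders with elements in a set $Z_i$. Suppose that:*

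- *for each ladder in $\mathcal L_1$, all but at most $\nu_1$ elements of $Z_2$ are in at all its times;*
- *for each ladder in $\mathcal L_2$, all but at most $\nu_2$ elements of $Z_1$ are out at all its times.*

*If $|\mathcal L_1|>2\nu_2$ and $|\mathcal L_2|>2\nu_1$, then there is a $2t$-ladder.*

*Proof.* Call a pair in $\mathcal L_1\times\mathcal L_2$ bad if one of its ladders contains an exceptional element of the other. By disjointness, there are at most $\nu_1|\mathcal L_1|+\nu_2|\mathcal L_2|<|\mathcal L_1||\mathcal L_2|$ bad pairs. For any other pair, listing the first ladder before the second gives a $2t$-ladder. ∎

**Lemma B.4 (Doubling).** *If $f\ge s$ forces $t$, then $2^{17}t^4\Lambda f$ forces $2t$.*

*Proof.* Put $c=64ft^2$ and $w=2^{11}ct^2=2^{17}ft^4$. Restrict the sequence to the given set $D$ and interval. This preserves the hypothesis and does not increase $\Lambda$. So we may assume $S_0=\Omega$, $S_L=\varnothing$ and $|\Omega|\ge\Lambda w$.

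Take $U$ from Lemma B.1 and then $E,F$ from Lemma B.2. Repeatedly extracting a ladder and deleting its elements gives two kinds of families.

- **(a)** Any subset of $E$, or of $F$, of size at least $w/16$ contains at least $w/(32t)=64ct$ disjoint $t$-ladders with the corresponding property of Lemma B.2.
- **(b)** Any subset of a block, of size at least $c/2$, contains at least $(c/2-f)/t\ge31ft$ disjoint $t$-ladders with times in the interval $[i,j]$ of the block. For each of them, all but at most $20ct$ elements of $U$ have the same status at all its times as at time $i$.

*Case 1: $|E\cap F|\le w/8$.* The sets $Z_1=E\setminus F$ and $Z_2=F\setminus E$ have size at least $w/8$. Use (a) for both, and apply Lemma B.3 with $\nu_1=\nu_2=9ft$.

*Case 2: $|E\cap F|>w/8$.* The set $Y=U\setminus(E\cup F)$ has size at least $w/2$. So some block $B$, with interval $[i,j]$, has $|B\cap Y|\ge c/2$.

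- If $|(E\cap F)\setminus S_i|\ge w/16$, let $Z_1=(E\cap F)\setminus S_i$ and $Z_2=B\cap Y$. Use (a) for $Z_1\subseteq E$ and (b) for $Z_2$, with $\nu_1=9ft$ and $\nu_2=20ct$.
- Otherwise $|E\cap F\cap S_i|\ge w/16$. Let $Z_1=B\cap Y$ and $Z_2=E\cap F\cap S_i$. Use (b) for $Z_1$ and (a) for $Z_2\subseteq F$, with $\nu_1=20ct$ and $\nu_2=9ft$.

In both subcases Lemma B.3 applies, since $64ct>40ct$ and $31ft>18ft$. ∎

**Proof of Theorem 4.3.** Take a descent with leak $\varepsilon$. On its support, the sets $\{h\mid x\in h\}$ for $x\in\Sigma$ have VC dimension at most $k$, since $k+1$ shattered predicates would give a ladder of length $k+1$. Differences of two such sets therefore have VC dimension $O(k)$.

By uniform convergence [27], there is an indexed sample $\Omega$ of $N$ predicates from the support, with $1/\varepsilon\le N\le(k/\varepsilon)^{O(1)}$, on which the frequency of each difference is within $\varepsilon$ of its probability. Put $S_i=\{h\in\Omega\mid x_i\in h\}$. Then $S_0=\Omega$, $S_L=\varnothing$, and $|S_{i-1}\setminus S_i|\le s:=\lfloor2\varepsilon N\rfloor$.

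Whenever two of the $S_i$ are equal, delete the part of the sequence between them. The remaining sets are distinct, so $L\le(N+1)^k$ by the Sauer–Shelah lemma [24]. Hence $\Lambda=O(k\log(k/\varepsilon))$.

Let $e=\lfloor\log k\rfloor+1$. By $e$ applications of Lemma B.4, the number

$$s\prod_{j<e}2^{17+4j}\Lambda\ =\ s\,(2^{15+2e}\Lambda)^e\ \le\ s\,(2^{17}k^2\Lambda)^e$$

forces $2^e$. A $2^e$-ladder followed by the last state of the descent would be a ladder of $\mathcal H$ of length $2^e>k$. So $N$ is smaller than this number, and

$$\frac1{2\varepsilon}\le\frac Ns<(2^{17}k^2\Lambda)^e.$$

With $y=\log(1/\varepsilon)$, this gives

$$y\le(\log k+1)\big(3\log k+\log(y+\log k)+O(1)\big).$$

Thus $y=O(\log^2k)$. Substituting this on the right yields $y\le(3+o(1))\log^2k$. ∎

## C Proofs for Section 5

**Proof of Theorem 5.1.** Define $w(\psi)=0$ for literals, and

$$\begin{aligned}
w(\psi_1\wedge\psi_2)=w(\psi_1\vee\psi_2)&=w(\psi_1)+w(\psi_2), & w(\mathsf{AX}\,\psi_1)&=w(\psi_1)+1,\\
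w(\psi_1\ \mathsf{AU}\ \psi_2)&=w(\psi_1)+r\,(w(\psi_2)+1), & w(\mathsf{AG}\,\psi_1)&=w(\psi_1)+1+\lambda .
\end{aligned}$$

By induction, $w(\psi)\le(\lambda+1)|\psi|r^{u(\psi)}$. We show, again by induction, that

$$\sigma\not\models\psi\quad\text{implies}\quad\Pr[\sigma\in X_\psi]\le w(\psi)\,\varepsilon.$$

Literals and Boolean connectives are immediate.

*($\psi=\mathsf{AX}\,\psi_1$)* Apply condition 2 to a transition from $\sigma$ to a state violating $\psi_1$.

*($\psi=\mathsf{AG}\,\psi_1$)* Take a finite path from $\sigma$ to a state $\tau\not\models\psi_1$. Condition 3, on any transition from $\tau$, gives $\Pr[\tau\in X_\psi]\le(w(\psi_1)+1)\varepsilon$. The same condition shows that each step of the path leaves $X_\psi$ with probability at most $\varepsilon$. By (1), the pair $(\sigma,\tau)$ leaves $X_\psi$ with probability at most $\lambda\varepsilon$. Adding the two bounds proves the claim.

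*($\psi=\psi_1\ \mathsf{AU}\ \psi_2$)* We show by induction on $j$ that every $\sigma\not\models\psi$ satisfies

$$\Pr[\sigma\in Y^j_\psi]\le\big(w(\psi_1)+j(w(\psi_2)+1)\big)\varepsilon.$$

The case $j=0$ is trivial. For $j\ge1$, note that $\sigma\not\models\psi_2$. If also $\sigma\not\models\psi_1$, then condition 4 on any transition from $\sigma$ gives the bound $(1+w(\psi_2)+w(\psi_1))\varepsilon$. Otherwise $\sigma$ has a successor $\sigma'\not\models\psi$. Condition 4 on that transition gives the bound $(1+w(\psi_2))\varepsilon+\Pr[\sigma'\in Y^{j-1}_\psi]$, as required.

Finally, let $\sigma\in I$. Condition 1 on any transition from $\sigma$ gives $\Pr[\sigma\in X_\varphi]\ge1-\varepsilon>W\varepsilon$. Hence $\sigma\models\varphi$.

For the second statement, add to $T$ every pair that joins the same two blocks as some transition. Whether a pair refutes an annotation in the support depends only on its two blocks. So the enlarged system also meets the hypothesis, and it satisfies $\varphi$. It is bisimilar to the existential abstraction. ∎

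**Proof of Theorem 5.2.** For an annotation $g$, let $V_g$ be the set of pairs that refute it. An annotation has at most $M$ components. By Lemma A.1, the sets $V_g$ have Littlestone dimension $D=O(dM\log2M)$.

Run the learner of Theorem 2.2 on their indicator functions, with $\varepsilon=1/(W+3)$. In each round, query the set of pairs on which its hypothesis is at most $\varepsilon$. If the answer is "yes", accept and output the abstraction of Theorem 5.1. Otherwise give the returned transition to the learner with label $0$.

Acceptance is sound by Theorem 5.1. If $\varphi$ is provable by $g$, all labels agree with $V_g$, and in each unsuccessful round the prediction is wrong by more than $\varepsilon$. So the procedure accepts within $O(DW\log W)$ rounds, and it can give up after that many. The bound for $r=k+1$ follows from Theorem 4.3. ∎

**Proof of Corollary 5.3.** The inequalities combine Theorems 4.2, 4.3 and 5.2, the last with $\varphi=\mathsf{AG}\,p$ and $r=1$.

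To use inductiveness checks only, restrict $\mathcal H$ to the predicates with $I\subseteq h\subseteq[\![p]\!]$, and give up if there are none. A pair now refutes $h$ iff it leaves $h$. Call a pair *light* if the current hypothesis is at most $\varepsilon$ on it. Let $J$ be the set of states reachable from $I$ along light pairs. Since $\lambda\varepsilon<1$, inequality (1) gives $J\subseteq[\![p]\!]$.

Ask whether $J$ is inductive, and accept if it is. A transition leaving $J$ is not light, so it can be given to the learner as before. ∎

**Proof of Corollary 5.4.** Define $\varepsilon$ as above, with the bound of Theorem 4.3 in place of $\lambda$. Annotations have codes of at most $Mm$ bits. Let $K$ be the set of codes refuted by none of the transitions found so far. Membership in $K$ is decidable in polynomial time. Hence, when $K$ is nonempty, it can be sampled uniformly in randomized polynomial time with a SAT oracle, with negligible failure probability [4].

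Run $q=\lceil2Mm/\varepsilon\rceil+1$ rounds, giving up if $K$ becomes empty. In each round, sample $O((n+\log q)/\varepsilon)$ codes from $K$. Use the oracle to find a transition refuting more than a fraction $\varepsilon$ of the sample, and accept if there is none. By Theorem 5.1 this is sound for every sample.

Apply a Chernoff bound, and a union bound over the $4^n$ pairs and the $q$ rounds. With probability at least $2/3$, sampling succeeds and every transition found refutes at least a fraction $\varepsilon/2$ of the current $K$. Then $q$ unsuccessful rounds would empty $K$, which is impossible if $\varphi$ is provable. ∎

## D Proofs for Section 6

**Proof of Theorem 6.1.** Let $m=\lfloor k^{1/5}\rfloor$, $e=\lfloor\log m/\log\log m\rfloor$ and $n=m^e$. Identify $n$ Boolean variables with the leaves of a complete $m$-ary tree of height $e$. The children of a node $v$ are $v_1,\dots,v_m$.

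*The path.* The following procedures act on a global string $x\in\{0,1\}^n$.

- $\mathsf{move}(v,y)$: if $v$ is a leaf, set $x_v:=y_v$ and record $x$. Otherwise run $\mathsf{sweep}(v,m,y)$.
- $\mathsf{sweep}(v,j,y)$: if $j=0$, do nothing. Otherwise draw a fresh uniform $z\in\{0,1\}^n$, and run $\mathsf{sweep}(v,j-1,z)$, then $\mathsf{move}(v_j,y)$, then $\mathsf{sweep}(v,j-1,y)$.

By induction, $\mathsf{move}(v,y)$ changes only variables below $v$ and leaves them equal to $y$. The same holds for $\mathsf{sweep}(v,j,y)$ and the variables below $v_1,\dots,v_j$.

Record $x=1^n$ and run $\mathsf{move}(\text{root},0^n)$. Let $\Sigma$ be the set of recorded strings. Let $\mathcal H$ consist of the $n$ predicates $\{x\in\Sigma\mid x_v=1\}$, which we identify with the variables. Consecutive records differ in at most one variable, so $\lambda\ge n=k^{\Omega(\log k/\log\log k)}$. Also $d\le\log n\le\log^2k$.

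*Fixing the draws.* The pattern of calls does not depend on the draws. Each call of $\mathsf{move}$ on an inner node makes $2^m-1$ calls on its children, with one draw for each. So there are at most $2^{me}$ draws in total.

Put $a=4me$ and $b=\lceil2\log n\rceil+1$. For large $m$ we have $b<a$ and $b\le\log^2m$. Call a string *sorted* on a sequence of distinct variables if its values along the sequence are nondecreasing. The probability that some $b$ draws are all sorted on one sequence of $a$ variables is at most

$$n^a\big(2^{me}(a+1)2^{-a}\big)^b\le n^a2^{-ab/2}<1.$$

We can therefore fix the draws so that:

$(*)$ on every sequence of $a$ distinct variables, fewer than $b$ draws are sorted.

*Bounding ladders.* Take any ladder. Its states are sorted on the sequence of its variables. Call a node *heavy* if at least $a$ ladder variables lie below it. Leaves are not heavy, and ancestors of heavy nodes are heavy.

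We claim that for each heavy node $v$, some ladder state is recorded during a call $\mathsf{move}(v,\cdot)$. Choose $a$ ladder variables below $v$. On them, the ladder states show $a-1\ge b$ different non-constant sorted patterns. Outside the calls $\mathsf{move}(v,\cdot)$, the string $x$ agrees below $v$ with $1^n$ or with the target of the last such call. That target is $0^n$ or a draw. So if the claim failed, $b$ different draws would be sorted on these variables, contrary to $(*)$.

Next we show that every node $v$ has at most $b$ heavy children. Let $v_i$ be its first heavy child. For each heavy $v_j$ with $j>i$, take a ladder state recorded during a call $\mathsf{move}(v_j,\cdot)$. Throughout that call, $x$ agrees below $v_i$ with the string $z$ drawn by the invocation $\mathsf{sweep}(v,j,\cdot)$ that made the call. So this draw is sorted on the ladder variables below $v_i$. Different indices $j$ give different draws, and by $(*)$ there are fewer than $b$ of them.

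Hence there are at most $1+b+\dots+b^{e-1}\le b^e\le m^2$ heavy nodes. If the root is not heavy, the ladder has length less than $a$. Otherwise, every ladder variable lies in the subtree of a non-heavy child of a heavy node. In both cases the length is at most $m^2\cdot m\cdot a=4em^4\le m^5\le k$. Theorem 4.2 completes the proof. ∎

**Proof of Proposition 6.2.** The states are the binary words of length at most $n$ and two further states $b_0,b_1$. The empty word is the only initial state. The proposition $\mathit{ok}$ fails exactly at $b_0$ and $b_1$. The proposition $l$ holds at $b_0$ and at the words ending in $0$.

For each word $v$ of length $n$, let $h_v$ be the set of its prefixes, and let $\mathcal H$ consist of these sets. There are $2^n$ predicates, each with $n+1$ elements. Hence $d\le n$ and $k\le n+1$.

In $T_0$, each word shorter than $n$ has its two one-letter extensions as successors. Each word of length $n$ has the successors $b_0$ and $b_1$, and these two states have self-loops. The formula $\theta$ fails at $b_0$ and $b_1$, and hence, from the leaves upwards, at all states.

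Obtain $T_v$ by deleting the transition $v\to b_0$. In $T_v$, the set $h_v$ is a post-fixpoint of the body of $\theta$, so $\theta$ is provable. Fewer than $2^n$ answers for $T_0$ omit some transition $v\to b_0$, and they are then all correct for $T_v$ as well. A procedure cannot accept on these answers, so its cost is at least $2^n$. ∎
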